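\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cw}{\mathcal{W}}
\newcommand{\cx}{\mathcal{X}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{eg}[thm]{Example}
\newtheorem{qu}[thm]{Question}

\title{On binary curves and negative Brill-Noether numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cw^r_{d,g}$ be the space of smooth genus $g$ curves equipped with a line bundle of degree $d$ and rank at least $r$, and let $\rho$ be the Brill-Noether number. Pflueger proved that if $r\geq 1$, $g-d+r\geq 2$ and $0<-\rho\leq\frac{r}{r+2}g-3r+3$, then some component of $\cw^r_{d,g}$ has the expected dimension and is generically finite over $\cm_g$. We give a short proof, valid in a somewhat larger range, by smoothing a union of two rational curves. The argument uses no limit linear series and no combinatorics of partitions. Its key point is that a nonzero polynomial of degree less than $2m$ in $x$ is not divisible by $(y-x^m)^2$.
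\end{abstract}

\section{Introduction}\label{intro}

We work over $\CC$. The genus of a nodal curve is its arithmetic genus, and the \textit{rank} of a line bundle $L$ on a curve is $h^0(L)-1$.

Write $\cw^r_{d,g}$ for the moduli space of pairs $(C,L)$, where $C$ is a smooth projective curve of genus $g$ and $L$ has degree $d$ and rank at least $r$. Its expected dimension is $3g-3+\rho$, where
\begin{equation*}
\rho=g-(r+1)(g-d+r).
\end{equation*}
When $\rho<0$, a general curve has no such line bundle \cite{GH}, and one expects the curves that do have one to form a locus of codimension $-\rho$. The purpose of this paper is to give a simple proof of the following theorem of Pflueger \cite[Theorem 1.1]{P13}.

\begin{thm}\label{main}
Let $g,d,r$ be positive integers such that $g-d+r\geq 2$ and $0>\rho\geq-\frac{r}{r+2}g+3r-3$. Then there is an irreducible component of $\cw^r_{d,g}$ with the following properties: its dimension is $3g-3+\rho$, its image in $\cm_g$ has codimension $-\rho$, and its general member has rank exactly $r$.
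\end{thm}

Throughout, we use the abbreviations
\begin{equation*}
a=g-d+r,\qquad b=r+1,\qquad m=\lceil b/2\rceil,\qquad n=m(a-1)+b,
\end{equation*}
so that $\rho=g-ab$. What we actually prove is slightly stronger.

\begin{thm}\label{strong}
The conclusion of theorem \ref{main} holds whenever $a,b\geq 2$ and $n\leq g\leq ab$.
\end{thm}

In terms of $\rho$, this is the range $0\leq-\rho\leq g-r-1$ for odd $r$, and $0\leq-\rho\leq\frac{r}{r+2}(g-r-1)$ for even $r$.

The proof uses \textit{binary curves}, which consist of two copies of $\PP^1$ glued at $g+1$ pairs of points $(x_k,y_k)$. We give the line bundle degree exactly $r$ on the first copy. It then has rank $r$ precisely when every section on that copy extends to the whole curve. For suitably normalized gluing constants $u_k$, this condition reads
\begin{equation*}
\sum_{k=0}^g u_k\,x_k^i\,y_k^j=0\qquad(0\leq i<b,\ \ 0\leq j<a).
\end{equation*}
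For $g=n$ there is an explicit solution at which these equations are transverse, namely $x_k=k$, $y_k=k^m$, $u_k=(-1)^k\binom nk$. For larger $g$ we add points with small $u_k$. A dimension count then smooths the curve together with its sections.

Section \ref{context} compares this argument with earlier ones. Section \ref{configs} derives the equations above, and section \ref{smoothing} carries out the dimension count. Section \ref{monomial} solves the equations and deduces both theorems.

\section{Background and earlier proofs}\label{context}

Eisenbud and Harris announced a result of this kind in \cite{EH}; see \cite[\S 1.2]{P22} for the history. The proof of theorem \ref{main} in \cite{P13} attaches elliptic curves one at a time, applies the regeneration theorem for limit linear series at each step, and constructs a sequence of partitions to control the ramification. Pflueger \cite{P22} later extended this method to $-\rho\leq g-3$. Teixidor i Bigas \cite{T} gave a simpler proof for $-\rho\leq g-r-1$, using limit linear series on chains of elliptic curves with torsion conditions, indexed by fillings of a rectangle. Bud and Haburcak \cite{BH} gave a limit linear series proof with less combinatorics for $-\rho\leq\lceil g/2\rceil$, a range that does not contain that of theorem \ref{main}.

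A second line of work, begun by Sernesi \cite{S} and continued by Pareschi \cite{Pa}, Lopez \cite{L} and Ballico \cite{Ba} among others, constructs components of the Hilbert scheme with the expected number of moduli. These arguments proceed inductively, attaching curves in $\PP^r$ while controlling the cohomology of normal bundles. They also give very ampleness, which we do not address.

The range of theorem \ref{strong} is therefore not new; our contribution is the proof. It treats all ranks at once, and it uses no earlier existence theorem for linear series and no regeneration theorem. Apart from elementary dimension theory, its only inputs are the three foundational facts stated in section \ref{smoothing}.

Several ideas are borrowed. The Brill-Noether theory of binary curves was developed by Caporaso \cite{C}, and further by Osserman \cite{O} and He \cite{He}; the inequality in lemma \ref{sections} is a case of \cite[Lemma 10]{C}. Smoothing by comparing a dimension on the boundary with a determinantal lower bound is the principle behind the regeneration theorem of \cite{EH}, and a similar count appears in Caporaso's treatment of hyperelliptic binary curves. The computation of a differential in section \ref{monomial} is the one that underlies Terracini's lemma on secant varieties.

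\section{Weighted configurations}\label{configs}

This section encodes a binary curve with a line bundle as a set of weighted points in the plane. Here and in the next section we assume that $a,b\geq2$ and $g>a$.

Let $V$ be the space of polynomials $F(x,y)$ with $\deg_xF<b$ and $\deg_yF<a$. It has dimension $ab$. For $p\in\CC^2$, let $e_p\in V^*$ be evaluation at $p$. Consider tuples $z=(p_k,u_k)_{0\leq k\leq g}$ of points $p_k=(x_k,y_k)\in\CC^2$ and weights $u_k\in\CC$, and define
\begin{equation*}
\Phi:\CC^{3(g+1)}\rightarrow V^*,\qquad\Phi(z)=\sum_{k=0}^g u_ke_{p_k}.
\end{equation*}
Call $z$ a \textit{configuration} if the $x_k$ are distinct, the $y_k$ are distinct, and the $u_k$ are nonzero. Configurations form an open set $U\subset\CC^{3(g+1)}$.

Given $z\in U$, take two copies of $\PP^1$, with coordinates $x$ and $y$, and glue $x_k$ to $y_k$ for each $k$. The result is a stable curve $X_z$ of genus $g$. Put $Q(y)=\prod_k(y-y_k)$. Take the line bundles $\co(r\cdot\infty)$ on the first copy and $\co((g-a)\cdot\infty)$ on the second, and glue their fibers at the $k$th node by the scalar $u_kQ'(y_k)$. This gives a line bundle $L_z$ of degree $r+g-a=d$, whose sections are the pairs of polynomials $(f(x),h(y))$ such that
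\begin{equation}\label{glue}
\deg f\leq r,\qquad\deg h\leq g-a,\qquad h(y_k)=u_kQ'(y_k)f(x_k)\ \text{ for all }k.
\end{equation}
The pairs $(X_z,L_z)$ form an algebraic family over $U$. With the points fixed, varying the weights gives every line bundle of bidegree $(r,g-a)$ on $X_z$, and proportional weights give isomorphic line bundles.

\begin{lemma}\label{sections}
For every $z\in U$ we have $h^0(L_z)\leq b$, with equality if and only if $\Phi(z)=0$.
\end{lemma}

\begin{proof}
By Lagrange interpolation, if $H$ is a polynomial of degree at most $g$, then $\sum_kH(y_k)/Q'(y_k)$ is its coefficient of $y^g$. Taking $H=y^jh$ shows that the values $v_k=h(y_k)$ of a polynomial $h$ of degree at most $g-a$ satisfy
\begin{equation*}
\sum_{k=0}^g\frac{v_k\,y_k^j}{Q'(y_k)}=0\qquad(0\leq j<a).
\end{equation*}
These $a$ equations on $(v_k)\in\CC^{g+1}$ are independent, by the Vandermonde determinant. The polynomials $h$ form a space of dimension $g+1-a$ and are determined by their values. So every solution $(v_k)$ comes from exactly one $h$.

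By (\ref{glue}), it follows that $H^0(L_z)$ is isomorphic to the space of polynomials $f$ of degree less than $b$ such that $\sum_ku_kf(x_k)y_k^j=0$ for $0\leq j<a$. Every such polynomial $f$ satisfies these equations if and only if $\Phi(z)=0$.
\end{proof}

\begin{defn}\label{good}
A configuration $z\in U$ is \emph{good} if
\begin{enumerate}
\item[(i)] $\Phi(z)=0$,
\item[(ii)] the differential of $\Phi$ at $z$ is surjective, and
\item[(iii)] the span of $e_{p_0},\ldots,e_{p_g}$ has dimension at least $g$.
\end{enumerate}
\end{defn}

These conditions will control, in order, the rank, the dimension of the component, and the dimension of its image in $\cm_g$.

\begin{eg}
Let $r=1$ and $d=2$, so that $a=g-1$. Take $g+1$ distinct points on the line $y=x$. The restrictions of $V$ to this line are the polynomials of degree less than $g$, so the $e_{p_k}$ satisfy a single relation, and all of its coefficients are nonzero. With these coefficients as weights, $(X_z,L_z)$ is a hyperelliptic binary curve with its degree $2$ pencil.
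\end{eg}

\section{Smoothings of binary curves}\label{smoothing}

We now show that one good configuration is enough. We need three standard facts about a stable curve $X$ of genus $g$ with $g+1$ nodes, and a line bundle $L$ of degree $d$ on it.

\begin{itemize}
\item[(A)] \textit{Deformations of $X$} \cite[\S1 and Theorem 5.2]{DM}. There is a family of stable curves $\cx\rightarrow B$ with fiber $X$ over a point $0$, where $B$ is a smooth variety of dimension $3g-3$, \'etale over the stack $\overline{\cm}_g$. There are functions $t_0,\ldots,t_g$ on $B$, forming part of a coordinate system at $0$, such that the $k$th node persists exactly where $t_k=0$. The fibers over $\{t_0\cdots t_g\neq0\}$ are smooth.

\item[(B)] \textit{Deformations of $(X,L)$} \cite[\S9.4, Theorem 1]{BLR}. The relative Jacobian $\mathrm{Pic}^0_{\cx/B}$ is a smooth $B$-scheme of relative dimension $g$. After replacing $B$ by an \'etale neighborhood of $0$, the family has a section and $L$ extends to $\cx$. Translating the Jacobian by this extension gives a smooth variety $P\rightarrow B$ of dimension $4g-3$, with a universal line bundle and a point $q$ representing $(X,L)$. Its fiber over $0$ parameterizes the line bundles on $X$ with the multidegree of $L$, and its fiber over a smooth curve $C$ is $\mathrm{Pic}^d(C)$. Every deformation of $(X,L)$ is, locally in the analytic topology, pulled back from the germ $(P,q)$.

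\item[(C)] \textit{Cohomology and base change} \cite[\S5]{M}. Near $q$, the cohomology of the universal line bundle is computed by a complex of free modules, which may be chosen minimal at $q$. Thus, after shrinking $P$ around $q$, there is an $h^1(L)\times h^0(L)$ matrix $M$ of regular functions on $P$ whose kernel at each point $(X',L')$ is isomorphic to $H^0(L')$.
\end{itemize}

\begin{prop}\label{smooth}
If a good configuration exists, then the conclusion of theorem \ref{main} holds.
\end{prop}

\begin{proof}
Let $z$ be good, and apply the facts above to $(X,L)=(X_z,L_z)$. By (i) and lemma \ref{sections} we have $h^0(L)=b$, so $h^1(L)=a$ by Riemann-Roch. By (C), the locus $W\subset P$ where $h^0\geq b$ is the zero set of the $ab$ entries of $M$, and $h^0=b$ at all of its points. Let $Z$ be an irreducible component of $W$ through $q$. Then
\begin{equation}\label{lower}
\dim Z\geq4g-3-ab.
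\end{equation}

Let $D\subset P$ be the locus $t_0=\cdots=t_g=0$, which is smooth of dimension $3g-4$ at $q$. The family over $U$ induces a map of analytic germs $\psi:(U,z)\rightarrow(P,q)$. It lands in $D$, because all $g+1$ nodes persist over $U$. By lemma \ref{sections}, the sets $\psi^{-1}(W)$ and $\Phi^{-1}(0)$ agree near $z$, so by (ii) they have dimension $\dim U-ab$ there. On the other hand, $\psi^{-1}(W)$ is identified with the intersection of $U\times(W\cap D)$ and the graph of $\psi$, and this graph is cut out in $U\times D$ by $3g-4$ equations. Hence $\dim U-ab\geq\dim U+\dim_q(W\cap D)-(3g-4)$, that is,
\begin{equation}\label{upper}
\dim_q(W\cap D)\leq3g-4-ab.
\end{equation}

Suppose that exactly $s$ of the functions $t_0,\ldots,t_g$ are not identically zero on $Z$. Then $Z\cap D$ is cut out in $Z$ by $s$ equations, so (\ref{lower}) and (\ref{upper}) give
\begin{equation*}
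4g-3-ab\ \leq\ \dim Z\ \leq\ 3g-4-ab+s.
\end{equation*}
Since $s\leq g+1$, this forces $s=g+1$ and $\dim Z=4g-3-ab=3g-3+\rho$. In particular, the open set $Z^\circ\subset Z$ where $t_0\cdots t_g\neq0$ is nonempty.

Where $t_0\cdots t_g\neq0$, the variety $P$ is \'etale over the universal Picard variety of $\cm_g$, and $W$ is the preimage of $\cw^r_{d,g}$. So the image of $Z^\circ$ is dense in a component of $\cw^r_{d,g}$. This component has dimension $3g-3+\rho$, and its general member has rank exactly $r$.

Finally, (iii) says that $(u_k)$ is the only linear relation among the $e_{p_k}$, up to scale. By lemma \ref{sections}, $L$ is therefore the only line bundle of its bidegree on $X$ with $h^0\geq b$. So the fiber of $Z\rightarrow B$ over $0$ is the single point $q$. By the theorem on fiber dimension, $Z\rightarrow B$ is generically finite onto its image. The image of $Z^\circ$ in $\cm_g$ thus has dimension $3g-3+\rho$.
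\end{proof}

\begin{qu}
By (\ref{upper}), a good configuration can exist only if $-\rho\leq2g-4$. How nearly can this bound be attained?
\end{qu}

\section{Configurations near a monomial curve}\label{monomial}

All that remains is to find a good configuration.

\begin{lemma}\label{exist}
If $a,b\geq2$ and $n\leq g\leq ab$, then a good configuration exists.
\end{lemma}

Before proving the lemma, we deduce the theorems from it.

\begin{proof}[Proof of theorems \ref{strong} and \ref{main}]
Since $n\geq a+1$, theorem \ref{strong} follows from lemma \ref{exist} and proposition \ref{smooth}.

Under the hypotheses of theorem \ref{main} we have $a,b\geq2$ and $g<ab$, so we need only check that $g\geq n$. If $r=1$, the hypothesis on $\rho$ gives $g-2a\geq-g/3$, so $g\geq3a/2\geq a+1=n$. If $r\geq2$, then $3r-3\geq r\geq\frac{r}{r+2}b$, and the hypothesis gives
\begin{equation*}
(g-b)-b(a-1)=\rho\geq-\frac{b-1}{b+1}(g-b).
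\end{equation*}
This rearranges to $g-b\geq\frac{b+1}{2}(a-1)$. As $\frac{b+1}{2}\geq m$, we obtain $g\geq n$.
\end{proof}

\begin{proof}[Proof of lemma \ref{exist}]
We first place $n+1$ points on the curve $y=x^m$. Since $m\leq b$, the numbers $i+mj$ with $0\leq i<b$ and $0\leq j<a$ take exactly the values $0,1,\ldots,n-1$. So $F\mapsto F(x,x^m)$ maps $V$ onto the polynomials of degree less than $n$. Set
\begin{equation*}
p_k=(k,k^m),\qquad u_k=(-1)^k\binom nk\qquad(0\leq k\leq n).
\end{equation*}
Then $e_{p_0},\ldots,e_{p_n}$ span a space of dimension $n$. Moreover $\sum_{k=0}^nu_ke_{p_k}=0$, because the $n$th finite difference of a polynomial of degree less than $n$ is zero.

For $k=n+1,\ldots,g$ in turn, set $u_k=0$ and choose $p_k$ as follows. The earlier evaluations span a space of dimension $k-1<ab$, so some nonzero element of $V$ vanishes at all the earlier points. Choose $p_k$ outside its zero set, sharing neither coordinate with an earlier point. This raises the dimension of the span to $k$. We arrive at a tuple $z^0$ which satisfies (i) and (iii), and which has distinct $x_k$ and distinct $y_k$.

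We claim that the differential of $\Phi$ at $z^0$ is surjective, even in the variables $u_k,x_k,y_k$ with $k\leq n$ alone. Suppose that $F\in V$ annihilates the image of this partial differential. Differentiating $\sum_ku_kF(p_k)$ in these variables gives
\begin{equation*}
F(p_k)=u_kF_x(p_k)=u_kF_y(p_k)=0\qquad(0\leq k\leq n).
\end{equation*}
These $u_k$ are nonzero, and both $F$ and $F_y$ lie in $V$. So $F(x,x^m)$ and $F_y(x,x^m)$ are polynomials of degree less than $n$ with $n+1$ roots, and they vanish identically. Hence $(y-x^m)^2$ divides $F$. But $\deg_xF<b\leq2m$, so $F=0$, which proves the claim.

Now replace the weights $u_{n+1},\ldots,u_g$, if there are any, by a small number $\varepsilon\neq0$. By the claim and the implicit function theorem, we can adjust the variables with $k\leq n$ to obtain a tuple $z^\varepsilon$ with $\Phi(z^\varepsilon)=0$, where $z^\varepsilon\rightarrow z^0$ as $\varepsilon\rightarrow0$. Conditions (ii) and (iii), the distinctness of the coordinates, and the nonvanishing of $u_0,\ldots,u_n$ are open conditions that hold at $z^0$. So $z^\varepsilon$ is a good configuration for all sufficiently small $\varepsilon\neq0$.
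\end{proof}

\end{document}
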